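\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{thmIntro}{Theorem}
\renewcommand{\thethmIntro}{\Alph{thmIntro}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Dim}{Dim}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ind}{ind}
\newcommand{\cF}{\mathcal F}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ph}{\varphi}
\newcommand{\gen}[1]{\langle #1\rangle}

\title[Fusion-stable characters and dimension functions]{A formula for fusion-stable characters with a given dimension function}
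\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Reeh and Yal\c{c}{\i}n determined the dimension functions of the virtual real representations of a finite $p$-group that are stable under a saturated fusion system. We give a short proof of their theorem by writing down a character with the required dimension function. The proof uses tom Dieck's theorem for $p$-groups and one characteristic biset. It does not need Bauer's construction, a finite group realizing the fusion system, or the characteristic idempotent.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a finite $p$-group and let $R_\RR(S)$ be its real representation ring, viewed as a ring of characters. A representation $V$ determines a function $\Dim V\colon P\mapsto\dim_\RR V^P$ on the subgroups of $S$, and this extends additively to $R_\RR(S)$. A classical theorem of tom Dieck says that the functions obtained in this way are the Borel-Smith functions (Theorem \ref{thm:tomDieck}).

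Suppose now that $S$ carries a saturated fusion system $\cF$, for instance the one induced by a finite group having $S$ as a Sylow subgroup. The $\cF$-stable elements of $R_\RR(S)$ form a subring $R_\RR(\cF)$. Their dimension functions are constant on $\cF$-conjugacy classes, and they also satisfy a congruence modelled on one found by Bauer \cite{Bauer}. The Borel-Smith functions with these two properties form a group $C_{ba}(\cF)$ (Definition \ref{def:Cba}). The main theorem of Reeh and Yal\c{c}{\i}n \cite[Theorem A]{RY} says that there are no further restrictions.

\begin{thmIntro}[Reeh-Yal\c{c}{\i}n]\label{thm:Intro}
For every saturated fusion system $\cF$ on a finite $p$-group, $\Dim$ maps $R_\RR(\cF)$ onto $C_{ba}(\cF)$.
\end{thmIntro}

The proof in \cite{RY} is an induction over families of cyclic subgroups, in which each step is carried out one prime at a time. At the prime $p$ it treats $\Dim$ as a morphism of biset functors and applies the characteristic idempotent of $\cF$. At the other primes it realizes $\cF$ in a finite group by a theorem of Park \cite{Park}, and then runs a construction from the proof of \cite[Theorem 1.3]{Bauer} in that group. We know of no other proof. The variant for oriented representations in \cite[Section 9]{GY} also relies on Bauer's construction.

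We prove Theorem \ref{thm:Intro}, as Theorem \ref{thm:main} below, by giving a direct answer to the following question.

\begin{question}
Suppose that $\chi\in R_\RR(S)$ has dimension function $f\in C_{ba}(\cF)$. How can $\chi$ be made $\cF$-stable without changing $f$?
\end{question}

The definition of $\Dim$ extends to all functions on $S$, by taking averages over subgroups. It is easy to write down an $\cF$-stable function $\theta$ with $\Dim\theta=f$, and $\theta$ fails to be a character only by a denominator $|S|$. A characteristic biset gives an operator $T$ which makes characters stable, and which multiplies stable functions by an integer valued function $\pi\equiv1\pmod p$. The answer is then
\begin{equation}\label{eq:formula}
\psi\;=\;T^{N}\chi+(1-\pi^{N})\,\theta\;=\;\theta+T^{N}(\chi-\theta),\qquad N=|S|.
\end{equation}
The first expression shows that $\psi$ lies in $R_\RR(\cF)$, and the second shows that $\Dim\psi=f$.

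Beyond basic character theory we quote two results: tom Dieck's theorem, and the existence of a characteristic biset, due to Broto, Levi and Oliver \cite{BLO}. Both also underlie the proof in \cite{RY}. Several of our ingredients have precedents. Characteristic bisets are used to produce stable representations in \cite{RY} and \cite{CCM}. Passing to a high power of such a biset is the idea behind Ragnarsson's construction of the characteristic idempotent \cite{Ragnarsson}, whose action on class functions is computed by Lawrence and Semeraro \cite[Proposition 5.1]{LS}. The closest relative of $\theta$ is a rational valued class function used by Huang \cite[Section 3.2]{Huang} to solve a lifting problem for the Dade group after inverting $p$. Huang's function is the average of $\theta$ over the generators of each cyclic subgroup, and its denominators involve $p-1$. What is new here is the use of Bauer's congruence to avoid those denominators, together with formula \eqref{eq:formula}.

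Section \ref{sect:bisets} introduces the operator $T$, and Section \ref{sect:BorelSmith} constructs the function $\theta$. In Section \ref{sect:main} we prove Theorem \ref{thm:Intro} and show by an example that saturation is needed.

\section{Fusion systems and characteristic bisets}\label{sect:bisets}

Throughout, $\cF$ is a saturated fusion system on a finite $p$-group $S$; see \cite[Part I]{AKO} for the definitions. We write $\cF(P,S)$ for the set of morphisms in $\cF$ from a subgroup $P$ to $S$. These are injective homomorphisms, and they include the conjugations by elements of $S$.

A function $\alpha\colon S\to\CC$ is \emph{$\cF$-stable} if $\alpha\circ\ph=\alpha|_P$ for all $P\leq S$ and $\ph\in\cF(P,S)$. Such a function is in particular a class function. A virtual real representation is determined by its character, so $R_\RR(\cF)$ is the set of $\cF$-stable functions in $R_\RR(S)$. For any function $\alpha\colon S\to\CC$ and any $P\leq S$ we put
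\begin{equation}\label{eq:Dim}
(\Dim\alpha)(P)=\frac1{|P|}\sum_{x\in P}\alpha(x).
\end{equation}
This is linear in $\alpha$, and it equals $\dim_\RR V^P$ when $\alpha$ is the character of a real representation $V$.

Saturation enters only through the following result.

\begin{theorem}[Broto-Levi-Oliver {\cite[Proposition 5.5]{BLO}}]\label{thm:BLO}
There is a finite $(S,S)$-biset $\Omega$ with the following properties.
\begin{enumerate}
\item[(1)] Each orbit of $\Omega$ has the form $(S\times S)/\!\sim$, where $(au,b)\sim(a,\ph(u)b)$ for $u\in P$, for some $P\leq S$ and $\ph\in\cF(P,S)$.
\item[(2)] For all $P\leq S$ and $\ph\in\cF(P,S)$, restricting the left action along $\ph$ and along the inclusion of $P$ gives isomorphic $(P,S)$-bisets.
\item[(3)] $|\Omega|/|S|\equiv1\pmod p$.
\end{enumerate}
\end{theorem}

By (1), the right action on $\Omega$ is free. Let $t$ run over a fixed set of representatives for its orbits. Put $S_t=\{x\in S\mid xt\in tS\}$, and define $\ph_t\colon S_t\to S$ by $xt=t\ph_t(x)$. If $t$ is the class of $(a,b)$ in an orbit as in (1), then $S_t=aPa^{-1}$ and $\ph_t(x)=b^{-1}\ph(a^{-1}xa)b$. Hence $\ph_t\in\cF(S_t,S)$. We define a linear operator $T$ on functions $S\to\CC$, and a function $\pi$, by
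\[
(T\alpha)(x)=\sum_{t\,:\,x\in S_t}\alpha(\ph_t(x)),\qquad \pi=T(1).
\]
Thus $\pi(x)$ is the number of fixed points of the $p$-group $\gen x$ on $\Omega/S$. It depends only on $\gen x$, and $\pi(x)\equiv|\Omega/S|\equiv1\pmod p$ by (3).

\begin{lemma}\label{lem:T}
The operator $T$ has the following properties.
\begin{enumerate}
\item[(a)] $T$ maps $R_\RR(S)$ into $R_\RR(\cF)$. In particular, $\pi$ is $\cF$-stable.
\item[(b)] If $\alpha$ is $\cF$-stable, then $T\alpha=\pi\alpha$.
\item[(c)] If $\Dim\alpha=0$, then $\Dim T\alpha=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\alpha$ be the character of a real representation $V$. An element $x\in S$ permutes the summands of $\RR\Omega\otimes_{\RR S}V=\bigoplus_t t\otimes V$. It preserves $t\otimes V$ when $x\in S_t$, and then acts on it as $\ph_t(x)$ acts on $V$. So $T\alpha$ is the character of this real representation, which is $\cF$-stable by (2).

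(b) Every term in the sum defining $(T\alpha)(x)$ equals $\alpha(x)$.

(c) For $P\leq S$ we have
\[
\sum_{x\in P}(T\alpha)(x)=\sum_t\ \sum_{y\in\ph_t(P\cap S_t)}\alpha(y).
\]
Each inner sum runs over a subgroup of $S$, and therefore vanishes.
\end{proof}

\section{Borel-Smith functions and cyclic subgroups}\label{sect:BorelSmith}

We recall the Borel-Smith conditions in the form given in \cite[Definition 3.1]{BY}, and the additional condition of \cite[Definition 5.3]{RY}.

\begin{definition}\label{def:Cba}
Let $f$ be an integer valued function on the subgroups of $S$ that is constant on conjugacy classes. It is a \emph{Borel-Smith function} if the following hold for all $L\lhd H\leq S$.
\begin{enumerate}
\item[$(i)$] If $p$ is odd and $|H/L|=p$, then $2$ divides $f(L)-f(H)$.
\item[$(ii)$] If $H/L\cong\ZZ/p\times\ZZ/p$, then $f(L)-f(H)=\sum_{L<K<H}(f(K)-f(H))$.
\item[$(iii)$] If $|H/L|=2$ and $H\lhd M\leq N_S(L)$, then $f(L)-f(H)$ is divisible by $2$ when $M/L\cong\ZZ/4$, and by $4$ when $M/L\cong Q_8$.
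\end{enumerate}
The group $C_{ba}(\cF)$ consists of the Borel-Smith functions that are constant on $\cF$-conjugacy classes of subgroups and satisfy \emph{Bauer's condition}:
\begin{enumerate}
\item[$(**)$] If $|H/L|=p$, and $\ph\in\Aut_\cF(H)$ preserves $L$ and acts on $H/L$ with order $m$, then $m$ divides $f(L)-f(H)$.
\end{enumerate}
\end{definition}

\begin{theorem}[tom Dieck {\cite[Theorem III.5.4]{tomDieck}}]\label{thm:tomDieck}
The image of $R_\RR(S)$ under $\Dim$ is the group of Borel-Smith functions on $S$.
\end{theorem}

The next lemma is the easy half of Theorem \ref{thm:Intro}. The argument is that of \cite[Lemma 5.4]{RY}, and we include it for completeness.

\begin{lemma}\label{lem:necessary}
If $\chi\in R_\RR(\cF)$, then $f=\Dim\chi$ lies in $C_{ba}(\cF)$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:tomDieck}, $f$ is a Borel-Smith function, and by \eqref{eq:Dim} it is constant on $\cF$-conjugacy classes. In the situation of $(**)$, Frobenius reciprocity gives $f(L)-f(H)=\sum_\lambda\langle\chi|_H,\lambda\rangle$, where $\lambda$ runs over the nontrivial linear characters of $H/L$. The automorphism $\ph$ permutes these $\lambda$ in orbits of length $m$. Since $\ph$ fixes $\chi|_H$, the integers $\langle\chi|_H,\lambda\rangle$ are constant on each orbit.
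\end{proof}

For the converse we use a weakening of the notion of a character.

\begin{definition}
A class function $\alpha$ on $S$ is a \emph{local character} if, for every cyclic subgroup $H\leq S$, some $\alpha_H\in R_\RR(H)$ agrees with $\alpha$ on the generators of $H$.
\end{definition}

The following is a form of Artin's induction theorem; compare \cite[Section 9.4]{Serre}.

\begin{lemma}\label{lem:Artin}
If $\alpha$ is a local character, then $|S|\alpha\in R_\RR(S)$.
\end{lemma}

\begin{proof}
For a cyclic subgroup $H$, let $\varepsilon_H$ be the function on $H$ with value $|H|$ on the generators and $0$ elsewhere. It lies in $R_\RR(H)$: if $H\neq1$ and $L$ is its subgroup of index $p$, then $\varepsilon_H=|H|-|L|\ind_L^H1$. For $x,g\in S$, the element $g^{-1}xg$ generates exactly one cyclic subgroup. Hence
\[
\sum_{H\text{ cyclic}}\ind_H^S(\varepsilon_H\alpha_H)(x)=\sum_{g\in S}\alpha(g^{-1}xg)=|S|\alpha(x).\qedhere
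\]
\end{proof}

Bauer's condition is what allows us to realize $f$ by a stable local character.

\begin{lemma}\label{lem:theta}
For every $f\in C_{ba}(\cF)$ there is an $\cF$-stable local character $\theta$ with $\Dim\theta=f$.
\end{lemma}

\begin{proof}
Choose one subgroup $H$ from each $\cF$-conjugacy class of nontrivial cyclic subgroups, and let $L$ be its subgroup of index $p$. Let $A\leq\Aut(H/L)=(\ZZ/p)^\times$ be generated by $-1$ and the image of $\Aut_\cF(H)$. By $(i)$ and $(**)$, the order of each of these generators divides $f(L)-f(H)$. Since $A$ is cyclic, $|A|$ divides $f(L)-f(H)$ as well. Choose a linear character $\lambda$ of $H$ with kernel $L$, and put
\[
\theta_H=f(H)+\frac{f(L)-f(H)}{|A|}\sum_{a\in A}\lambda^a.
\]
If $p$ is odd, the sum splits into characters $\lambda^a+\lambda^{-a}$ of real planes, and if $p=2$ it is the sign character $\lambda$. So $\theta_H\in R_\RR(H)$. By the choice of $A$, it is invariant under $\Aut_\cF(H)$.

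Define $\theta(1)=f(1)$. For $x\neq1$ define $\theta(x)=\theta_H(\ph(x))$, where $\ph\colon\gen x\to H$ is an isomorphism in $\cF$ onto one of the chosen subgroups. The invariance of $\theta_H$ makes this independent of $\ph$, so $\theta$ is $\cF$-stable. It agrees with $\theta_H\circ\ph$ on the generators of $\gen x$, so it is a local character.

The function $\theta_H$ has average $f(H)$ on $H$ and constant value $f(L)$ on $L$. Therefore
\begin{equation}\label{eq:generators}
\sum_{x\in H\setminus L}\theta(x)=|H|f(H)-|L|f(L).
\end{equation}
As $\theta$ and $f$ are both invariant under $\cF$-conjugation, this holds for every nontrivial cyclic subgroup $H$ of $S$. By Theorem \ref{thm:tomDieck} we may write $f=\Dim\chi$ with $\chi\in R_\RR(S)$. By \eqref{eq:Dim}, $\chi$ also satisfies \eqref{eq:generators}, and $\chi(1)=f(1)$. So $\theta$ and $\chi$ have the same sum over the generators of each cyclic subgroup. Every subgroup of $S$ is a disjoint union of such sets of generators, and hence $\Dim\theta=\Dim\chi=f$.
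\end{proof}

\section{The surjectivity theorem}\label{sect:main}

We can now prove Theorem \ref{thm:Intro}.

\begin{theorem}\label{thm:main}
Let $\cF$ be a saturated fusion system on a finite $p$-group $S$. Then $\Dim(R_\RR(\cF))=C_{ba}(\cF)$.
\end{theorem}

\begin{proof}
One inclusion is Lemma \ref{lem:necessary}. For the other, let $f\in C_{ba}(\cF)$. Take $\chi\in R_\RR(S)$ with $\Dim\chi=f$ from Theorem \ref{thm:tomDieck}, and take $\theta$ from Lemma \ref{lem:theta}. Put $N=|S|$ and
\[
\psi=T^N\chi+(1-\pi^N)\theta.
\]

The first summand lies in $R_\RR(\cF)$ by Lemma \ref{lem:T}(a). Since $\pi\equiv1\pmod p$, we have $\pi^N\equiv1\pmod{|S|}$. Thus $u=(1-\pi^N)/|S|$ is an integer valued $\cF$-stable function, and it is constant on the generators of each cyclic subgroup. It follows that $u\theta$ is an $\cF$-stable local character. By Lemma \ref{lem:Artin}, the second summand $|S|u\theta$ also lies in $R_\RR(\cF)$. Hence $\psi\in R_\RR(\cF)$.

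Since $\pi$ and $\theta$ are $\cF$-stable, Lemma \ref{lem:T}(b) gives $T^N\theta=\pi^N\theta$, and so
\[
\psi-\theta=T^N(\chi-\theta).
\]
We have $\Dim(\chi-\theta)=0$, so Lemma \ref{lem:T}(c) gives $\Dim\psi=\Dim\theta=f$.
\end{proof}

\begin{remark}
Suppose that $\cF$ is induced by a finite group $G$ with Sylow subgroup $S$. Then we can take $\Omega$ to be $k$ copies of $G$, where $k|G:S|\equiv1\pmod p$, and $T$ acts on class functions as $k\res^G_S\ind_S^G$. In this case the proof needs no theory of fusion systems.
\end{remark}

\begin{remark}
Section \ref{sect:BorelSmith} makes no use of saturation. For an arbitrary fusion system $\cF$ it shows that $|S|f=\Dim(|S|\theta)$ is realized in $R_\RR(\cF)$ for every $f\in C_{ba}(\cF)$. The next example shows that $f$ itself need not be realized.
\end{remark}

\begin{example}
Let $S$ be cyclic of order $p^2$ with $p$ odd, and let $L$ be its subgroup of order $p$. Consider the non-saturated fusion system $\cF$ generated by the automorphism $x\mapsto x^{1+p}$. This automorphism is trivial on $L$ and on $S/L$, so every Borel-Smith function lies in $C_{ba}(\cF)$. For $\chi\in R_\RR(\cF)$, the multiplicities of the faithful linear characters of $S$ in $\chi$ are constant on the orbits of $\gen{-1,1+p}\leq(\ZZ/p^2)^\times$, and these orbits have length $2p$. The sum of these multiplicities is $(\Dim\chi)(1)-(\Dim\chi)(L)$, which is therefore divisible by $2p$. A faithful rotation of the plane has a dimension function $f$ with $f(1)-f(L)=2$, so this $f$ is not realized in $R_\RR(\cF)$.
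\end{example}

\end{document}
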